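\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\E{\mathbf{E}}
\def\Ds{D_{\mathrm{sep}}}
\def\eps{\varepsilon}
\begin{document}

\title{Achieving the Optimal Distortion of the $N$-Sensor Gaussian Network by Separation:\\ The Worst-Case Factor Is $N^2/(4\ln N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian sensor network, in which $N$ sensors observe a Gaussian source through independent noises and report to a fusion center over a Gaussian multiple-access channel (MAC). With identical sensors, uncoded transmission is optimal, and separate source and channel coding can lose a factor of order $N$ in mean-squared error. With arbitrary noise levels and channel gains, the optimal distortion is unknown, and the largest possible loss of separation has been unknown as well.

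In this paper, we determine this loss together with its leading constant: it is $(1+o(1))N^2/(4\ln N)$. For the upper bound, we turn any joint source-channel code into a separate one. Each sensor quantizes coarsely, at a rate derived from its Shapley share of the noise entropy that the joint code places on the channel. For the lower bound, we construct networks in which a lattice code collects an averaging gain and a beamforming gain at the same time, while both separation and uncoded transmission fall short by at least the stated factor. With any rational number $b$ of channel uses per sample, the worst-case loss is asymptotic to $b^b(1+b)^{-(1+b)}N^{1+b}/\ln N$.
\end{abstract}

\section{Introduction}
Consider $N$ sensors that take noisy measurements of a common Gaussian source and share a Gaussian MAC to a fusion center. The least distortion with which the source can be estimated is an open problem of joint source-channel coding. The standard architecture separates the two tasks: the sensors compress their measurements with a code for the CEO problem and deliver the resulting messages with a code for the MAC. Both components are understood exactly. Their combination is not optimal, however, as Gastpar and Vetterli showed for networks of identical sensors \cite{GV05}. This leads to a basic question: how much can separation lose in an arbitrary network?

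Tian, Chen, Diggavi and Shamai \cite{TCDS14} asked for which multiuser systems separation is optimal or approximately optimal. They gave answers for correlated sources over orthogonal channels and for independent sources over general channels. The sensor network belongs to neither class, because its observations are correlated and its signals are superimposed. We are not aware of any earlier determination of the worst-case loss for this network, even up to the exponent of $N$.

In this paper, we show that the worst-case ratio between the distortion of separation and the optimal distortion is $(1+o(1))N^2/(4\ln N)$. The corresponding ratio for identical sensors is only of order $N$, so the symmetric network substantially understates what joint coding can gain.

We first prove that separation never loses more than this. A joint code can use the addition performed by the channel to average many measurements. In doing so it also adds up their noises, and the entropy of the resulting noise uses up channel capacity. We show that a sum of $n$ signals carries at most about $n/\ln N$ times the precision that separate quantizers obtain for the same expenditure. The proof does not require knowledge of the optimal distortion.

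We then show that the bound is attained. In our construction, half of the sensors send rounded measurements, whose sum lies on a lattice. Almost all of the others beamform a common codeword in the space between the lattice points. The two gains multiply.

Section~\ref{sec:model} defines the network and the separate architecture, and Section~\ref{sec:main} states the results. Sections~\ref{sec:sep} and \ref{sec:lat} prove the upper and lower bounds. The appendix treats the lower bound under bandwidth mismatch and proves an auxiliary lemma.

\subsection{Related Work on the Gaussian Sensor Network}
Gastpar \cite{Gastpar08} proved that uncoded transmission is exactly optimal for identical sensors, and more generally under a matching condition between the observations and the channels. Further optimality conditions appear in \cite{TCDS17}. For inhomogeneous networks, \cite{Wei07} and \cite{BAL10} compare separate, uncoded and other schemes. Separation is optimal when the sensors have orthogonal channels \cite{XL07}. Hybrid codes that combine digital and analog transmission are developed in \cite{LT10,MLK15}.

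Our upper bound uses two techniques from Chern and \"Ozg\"ur's approximation of the diamond network capacity \cite{CO14}: quantization with an overhead of order $1/N$ per node, and Edmonds' polymatroid intersection theorem for finding compatible rates. Applied directly to the sensor network, they give a factor $O(N^2)$. Gaining the logarithm and the constant requires a converse stronger than the cut-set bound. That converse relies on the submodularity of the entropy of sums \cite{KV83,Madiman09} and on the Shapley value \cite{Shapley71,Owen72}. Its logarithm comes from a harmonic sum over scales, as in the streaming lower bound of Braverman, Garg and Woodruff for the coin problem \cite{BGW20}.

Our construction uses computation over the MAC \cite{NG07} and a modulo operation that is undone with side information \cite{KZ09}. The superposition of quantized signals with a weaker signal also appears in \cite{Floor14}.

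\section{Model}\label{sec:model}
Let $\N=\{1,\dots,N\}$. Sensor $i$ observes $U_i$ and transmits $X_i$, and the fusion center receives $Y$, where
\begin{align*}
U_i[t]&=\sqrt{g_i}\,S[t]+Z_i[t],\\
Y[t]&=\sum_{i\in\N}X_i[t]+Z[t].
\end{align*}
All $S[t]$, $Z_i[t]$ and $Z[t]$ are independent real standard Gaussians. The observation SNRs $g_i>0$ are arbitrary. The channel gains are absorbed into arbitrary power limits $P_i\ge0$. Logarithms are natural. For numbers or vectors $x_i$ and a set $A\subseteq\N$, we write $x(A)=\sum_{i\in A}x_i$.

Let $b>0$ be the bandwidth ratio. A code for $\ell$ source samples uses the channel $m\le b\ell$ times. Sensor $i$ maps $U_i\in\mathbb R^\ell$, possibly with private randomness, to $X_i\in\mathbb R^m$ with $\E\|X_i\|^2\le mP_i$. The fusion center maps $Y\in\mathbb R^m$ to $\hat S\in\mathbb R^\ell$. The distortion of the code is $\E\|S-\hat S\|^2/\ell$, and $D^*$ is its infimum over all codes.

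The separate architecture combines the following two problems.

\subsection{CEO Problem}
Here sensor $i$ sends a message of $R_i\ge0$ nats per sample over a noiseless link. For $\rho\in\mathbb R_+^N$ and $T\subseteq\N$, put
\[
u_\rho(T)=\ln\Big(1+\sum_{i\in T}g_i(1-e^{-\rho_i})\Big).
\]
By \cite{Oohama05,PTR04}, a distortion $D\le1$ is achievable if and only if some $\rho\in\mathbb R_+^N$ satisfies
\begin{equation}\label{eq:ceo}
2R(A)\ge\rho(A)+\ln(1/D)-u_\rho(A^c)\qquad\text{for all }A\subseteq\N,
\end{equation}
including $A=\emptyset$. The quantity $\rho_i/2$ is the rate that sensor $i$ spends on describing its own noise. A small $\rho_i$ corresponds to coarse quantization.

\subsection{Multiple-Access Channel}
The MAC can deliver messages of $R_i$ nats per source sample if and only if \cite{EGK11}
\begin{equation}\label{eq:mac}
2R(A)\le f(A):=b\ln\big(1+P(A)\big)\qquad\text{for all }A\subseteq\N.
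\end{equation}
The distortion of separation, $\Ds$, is the infimum of those $D$ for which \eqref{eq:ceo} and \eqref{eq:mac} have a common solution.

\section{Main Result}\label{sec:main}
The following two theorems identify the worst-case loss of separation. Throughout, $c_b=b^b/(1+b)^{1+b}$, and $o(1)$ denotes a term that vanishes as $N\to\infty$ and depends only on $N$ and $b$.

\begin{theorem}\label{thm:upper}
For $b=1$, every network with $N$ sensors satisfies
\[
\Ds\le(1+o(1))\,\frac{N^2}{4\ln N}\,D^*.
\]
\end{theorem}

\begin{remark}\label{rem:upper}
For every $b>0$, and every $\eps\in(0,1)$ with $\eps N\ge b$ and $\eps^3N>3$, we have
\begin{equation}\label{eq:explicit}
\frac{\Ds}{D^*}\le\frac{e^{b\eps}\,c_b\,\big((1+3\eps)N\big)^{1+b}}{(1-\eps^2)\ln(\eps^3N/3)}.
\end{equation}
With $\eps=1/\ln N$, the right side is $(1+o(1))\,c_bN^{1+b}/\ln N$.
\end{remark}

\begin{theorem}\label{thm:lower}
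For $b=1$, there are networks with $N$ sensors in which
\[
\Ds\ge(1-o(1))\,\frac{N^2}{4\ln N}\,D^*.
\]
In the same networks, the distortion of uncoded transmission with any power control obeys the same lower bound.
\end{theorem}

\begin{remark}\label{rem:lower}
For every rational $b>0$, there are networks with $\Ds/D^*\ge(1-o(1))\,c_bN^{1+b}/\ln N$.
\end{remark}

The next section proves \eqref{eq:explicit}, which contains Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lat}, and Remark~\ref{rem:lower} in the appendix.

\section{Separate Coding}\label{sec:sep}
We begin with a max-min formula for $\Ds$. Call a set function a \emph{rank function} if it vanishes on $\emptyset$, is nondecreasing and is submodular. Edmonds' theorem \cite{Edmonds70} states that, for rank functions $f_1$ and $f_2$, the largest $y(\N)$ among vectors $y\ge0$ with $y(A)\le\min\{f_1(A),f_2(A)\}$ for all $A$ equals $\min_T\{f_1(T)+f_2(T^c)\}$. Both $u_\rho$ and $f$ are rank functions.

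\begin{lemma}\label{lem:maxmin}
Let $F_\rho(T)=u_\rho(T)+f(T^c)-\rho(T^c)$. Then
\[
\ln(1/\Ds)=\sup_{\rho\in\mathbb R_+^N}\ \min_{T\subseteq\N}F_\rho(T).
\]
\end{lemma}

\begin{proof}
Combining \eqref{eq:ceo} and \eqref{eq:mac} gives ``$\le$''. For the other direction, fix $\rho$ and let $L=\min_TF_\rho(T)$. Since $\Ds\le1$, we may assume $L\ge0$.

We first arrange that $\rho(A)\le f(A)$ for all $A$. Let $B$ minimize $f(B)-\rho(B)$, so that this minimum is at most zero. Obtain $\rho'$ from $\rho$ by setting the coordinates in $B$ to zero. Monotonicity and subadditivity of $f$ give
\[
f(A)-\rho'(A)\ge f(A\setminus B)-\rho(A\setminus B)\ge\big[f(A\cup B)-\rho(A\cup B)\big]-\big[f(B)-\rho(B)\big].
\]
The right side is nonnegative, and it is at least $f(A\cup B)-\rho(A\cup B)$. Hence $\rho'(A)\le f(A)$ for all $A$, and $F_{\rho'}(T)\ge F_\rho(T\setminus B)\ge L$ for all $T$.

Now $\tilde f(A)=\min_{A'\supseteq A}\{f(A')-\rho'(A')\}$ is a rank function. Since $u_{\rho'}$ is nondecreasing, $u_{\rho'}(T)+\tilde f(T^c)\ge L$ for all $T$. By Edmonds' theorem, there is $y\ge0$ with $y(\N)=L$ and $y(A)\le\min\{u_{\rho'}(A),\tilde f(A)\}$ for all $A$. Put $2R_i=y_i+\rho'_i$. Then $2R(A)\le f(A)$, and
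\[
2R(A)=\rho'(A)+L-y(A^c)\ge\rho'(A)+L-u_{\rho'}(A^c).
\]
So \eqref{eq:ceo} and \eqref{eq:mac} hold with $D=e^{-L}$.
\end{proof}

The uniform choice $\rho_i=1/N$, as in \cite{CO14}, comes within a factor $O(N^{1+b})$ of the cut-set bound. To do better, we fix an arbitrary joint code with distortion $D$ and choose $\rho$ according to that code.

\subsection{Choice of the Quantizers}
The signals $X_1,\dots,X_N$ are independent given $S$. Define the noise entropy of a set of sensors by
\[
w(A)=\frac2\ell\Big[h\big(X(A)+Z\mid S\big)-h(Z)\Big].
\]
For $i\notin K$, its increment is
\[
\partial_i(K):=w(K\cup\{i\})-w(K)=\frac2\ell\,I\big(X_i;\,X_i+X(K)+Z\mid S\big).
\]
This is nonnegative, and by data processing it is nonincreasing in $K$. Let $\mu_i(t)=\E\,\partial_i(K)$, where $K$ contains each $j\ne i$ independently with probability $t$. Then $\mu_i$ is nonincreasing in $t$.

The Shapley value of sensor $i$ is $\phi_i=\int_0^1\mu_i(t)\,dt$. It satisfies
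\begin{equation}\label{eq:core}
\phi(A)\le w(A)\qquad\text{for all }A\subseteq\N.
\end{equation}
To see this, draw independent uniform times $\tau_j\in[0,1]$ and let $K_i=\{j:\tau_j<\tau_i\}$. Then $\phi_i=\E\,\partial_i(K_i)$, and $\sum_{i\in A}\partial_i(K_i)\le\sum_{i\in A}\partial_i(K_i\cap A)=w(A)$.

Put $q_0=\lceil\eps^{-2}\rceil$, $q_1=\lfloor\eps N\rfloor$ and $\eta=b/(\eps N)\le1$. We choose
\begin{equation}\label{eq:rho}
\rho_i=\sum_{q=q_0}^{q_1}\frac{\min\{\mu_i(1/q),1\}+\eta}{q(q+1)}.
\end{equation}
The interval $[1/(q+1),1/q]$ has length $1/(q(q+1))$, and $\mu_i(t)\ge\mu_i(1/q)$ on it. These lengths add up to at most $1/q_0\le\eps^2$. Therefore $\rho_i\le\phi_i+\eta\eps^2$ and $\rho_i\le2\eps^2$. With \eqref{eq:core}, we obtain
\begin{equation}\label{eq:rhoprop}
\rho(A)\le w(A)+b\eps,\qquad 1-e^{-\rho_i}\ge(1-\eps^2)\rho_i .
\end{equation}

\subsection{Comparison with the Joint Code}
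Fix $T\subseteq\N$, and let $n=|T|$ and $A=T^c$. Introduce the auxiliary observation
\[
W=X(T)+\sqrt\nu\,G,\qquad \nu=\eps N\big(1+P(A)\big),
\]
where $G$ is an independent standard Gaussian vector in $\mathbb R^m$. The Gaussian rate-distortion bound gives
\begin{equation}\label{eq:split}
\ln(1/D)\le\frac2\ell I(S;Y)\le\frac2\ell I(S;W)+\frac2\ell I(S;Y\mid W).
\end{equation}

We start with the last term. By Cauchy--Schwarz, $\E\|X(A)\|^2\le m|A|P(A)$. Hence
\[
h(Y\mid W)\le h(Y-W)\le h(Z)+\frac m2\ln\big(1+\nu+|A|P(A)\big).
\]
Also, $h(Y\mid S,W)\ge h(Y\mid S,X(T),G)=h(X(A)+Z\mid S)$. Since $\eps N\ge1$, we have $1+\nu+|A|P(A)\le(N-n+2\eps N)(1+P(A))$. It follows that
\begin{equation}\label{eq:second}
\frac2\ell I(S;Y\mid W)\le f(A)-w(A)+b\ln(N-n+2\eps N).
\end{equation}

The term $I(S;W)$ is controlled by the Fisher information
\[
J=\frac1\ell\,\E\|\Lambda\|^2,\qquad\Lambda=\E\Big[\sum_{i\in T}\sqrt{g_i}\,Z_i\ \Big|\ S,W\Big].
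\]
The next lemma is a form of Efroimovich's inequality \cite{Efroimovich79}. We prove it at the end of the appendix.

\begin{lemma}\label{lem:fisher}
$\frac2\ell I(S;W)\le\ln(1+J)$.
\end{lemma}

The main step bounds $J$ in terms of the noise entropy, separately at each sampling rate $1/q$.

\begin{lemma}\label{lem:key}
For every integer $1\le q\le\eps N$,
\[
J\le\frac{n+\eps N}{q}\sum_{i\in T}g_i\big(\min\{\mu_i(1/q),1\}+\eta\big).
\]
\end{lemma}

\begin{proof}
Fix a partition of $\N$ into $q$ possibly empty classes $C_1,\dots,C_q$. Write $W=\sum_cW_c$, where
\[
W_c=X(T\cap C_c)+\sqrt{\nu/q}\,G_c
\]
and the $G_c$ are independent standard Gaussian vectors. Let
\[
\Lambda_c=\sum_{i\in T\cap C_c}\sqrt{g_i}\,\E[Z_i\mid S,W_c].
\]
Given $S$, the classes are independent and each $\Lambda_c$ has mean zero. The tower property gives $\Lambda=\E[\sum_c\Lambda_c\mid S,W]$, so $\ell J\le\sum_c\E\|\Lambda_c\|^2$. For $i\in T\cap C_c$, put
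\[
K_i=C_c\setminus\{i\},\qquad e_i=\frac1\ell\,\E\big\|\E[Z_i\mid S,W_c]\big\|^2\le1.
\]
Cauchy--Schwarz within each class yields
\begin{equation}\label{eq:classes}
J\le\sum_{i\in T}g_i\,\big(1+|T\cap K_i|\big)\,e_i .
\end{equation}

We next bound $e_i$. The vector $Z_i$ is independent of $S$, and it can be estimated from $(S,W_c)$ with distortion $1-e_i$. Therefore
\[
e_i\le\ln\frac1{1-e_i}\le\frac2\ell I(Z_i;W_c\mid S)\le\frac2\ell I(X_i;W_c\mid S).
\]
Let $V=X(A\cap K_i)$, which is independent of $(X_i,W_c)$ given $S$. Then
\begin{align*}
I(X_i;W_c\mid S)&\stackrel{(a)}{\le}I(X_i;W_c+V\mid S)+I(V;W_c+V\mid S,X_i)\\
&\stackrel{(b)}{\le}\frac\ell2\,\partial_i(K_i)+I\big(V;V+\sqrt{\nu/q}\,G_c\mid S\big)\\
&\stackrel{(c)}{\le}\frac\ell2\,\partial_i(K_i)+\frac{mq}{2\nu}\,P(A\cap K_i).
\end{align*}
For (a), the left side equals $I(X_i;W_c+V\mid S,V)$, which is at most $I(X_i,V;W_c+V\mid S)$. For (b), we apply data processing to both terms, using $W_c+V=X_i+X(K_i)+\sqrt{\nu/q}\,G_c$ and $\nu/q\ge1$. For (c), we use the Gaussian capacity bound and $\ln(1+x)\le x$. The variances of the summands of $V$ add given $S$, so $\E\|V-\E[V\mid S]\|^2\le mP(A\cap K_i)$. Since also $e_i\le1$, we conclude that
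\begin{equation}\label{eq:ei}
e_i\le\min\{\partial_i(K_i),1\}+\frac{bq}{\nu}\,P(A\cap K_i).
\end{equation}

Insert \eqref{eq:ei} into \eqref{eq:classes}, and average over a partition in which each sensor picks its class independently and uniformly. Then $K_i$ contains each $j\ne i$ independently with probability $1/q$. The factor $1+|T\cap K_i|$ has mean at most $1+n/q\le(n+\eps N)/q$.

This factor is nondecreasing in $K_i$, while $\min\{\partial_i(K_i),1\}$ is nonincreasing. By Harris' inequality \cite{Harris60}, the mean of their product is at most the product of their means. By Jensen's inequality, the second of these means is at most $\min\{\mu_i(1/q),1\}$. Finally, the last term of \eqref{eq:ei} is independent of $T\cap K_i$ and has mean $bP(A)/\nu\le\eta$.
\end{proof}

Multiply the inequality of Lemma~\ref{lem:key} by $1/(q+1)$ and sum over $q_0\le q\le q_1$. By \eqref{eq:rho},
\begin{equation}\label{eq:harmonic}
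J\le\frac{n+\eps N}{H}\sum_{i\in T}g_i\rho_i,\qquad H:=\sum_{q=q_0}^{q_1}\frac1{q+1}.
\end{equation}
Here $H\ge\ln\frac{q_1+2}{q_0+1}\ge\ln(\eps^3N/3)>0$, and $H\le\eps N$. Lemma~\ref{lem:fisher} and \eqref{eq:rhoprop} now give
\[
\frac2\ell I(S;W)\le u_\rho(T)+\ln\frac{n+\eps N}{(1-\eps^2)H}.
\]
Combining this with \eqref{eq:rhoprop}, \eqref{eq:split} and \eqref{eq:second}, we get
\[
\ln(1/D)\le F_\rho(T)+b\eps+\ln\frac{(n+\eps N)(N-n+2\eps N)^b}{(1-\eps^2)H}.
\]
The inequality $xy^b\le c_b(x+y)^{1+b}$ removes the dependence of the last term on $n$. The vector $\rho$ does not depend on $T$, so we may minimize over $T$ and apply Lemma~\ref{lem:maxmin}. Taking the infimum over joint codes proves \eqref{eq:explicit}, and with it Theorem~\ref{thm:upper}.

\section{Lattice Superposition}\label{sec:lat}
We now prove Theorem~\ref{thm:lower}. Let $N$ be large, and put
\begin{gather*}
a=\lceil\ln N\rceil,\qquad n_0=\lfloor N/a\rfloor,\qquad n_1=\lfloor N/2\rfloor,\qquad n_2=N-n_0-n_1,\\
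B=a^4,\qquad M=n_1B,\qquad \Delta=an_2 .
\end{gather*}
The network consists of three groups of sensors.
\begin{center}
\begin{tabular}{cccc}
\hline
Group & Size & Observation SNR & Power limit\\
\hline
$\N_0$ & $n_0$ & $1$ & $3\Delta^2M^2$\\
$\N_1$ & $n_1$ & $n_0$ & $\Delta^2B^2$\\
$\N_2$ & $n_2$ & $\gamma$ & $1$\\
\hline
\end{tabular}
\end{center}
The number $\gamma$ will be chosen large. We first describe the code as if the sensors of $\N_2$ observed $S$ exactly.

\subsection{The Joint Code}
The sensors of $\N_0$ and $\N_1$ operate sample by sample. With private independent $\Theta_i$ uniform on $[0,1)$, they form and transmit
\begin{align*}
Q_i&=\lfloor U_i+\Theta_i\rfloor, & X_i&=\Delta M\,Q_i && (i\in\N_0),\\
Q_i&=\lfloor aU_i+\Theta_i\rfloor, & X_i&=\Delta\,(Q_i\bmod B) && (i\in\N_1).
\end{align*}
Given all observations, the rounding errors are independent, have mean zero and variance at most $1/4$, and are less than one in absolute value. In particular, the power limits hold. The sensors of $\N_2$ all send the same codeword, so their sum $V$ may have power $n_2^2$. The fusion center receives
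\[
Y=\Delta K+V+Z,\qquad K=M\sum_{i\in\N_0}Q_i+\sum_{i\in\N_1}(Q_i\bmod B).
\]

\emph{Decoding the codeword.} Reducing $Y$ modulo $\Delta$ removes the integer term and leaves the memoryless channel from $V$ to $(V+Z)\bmod\Delta$. Let $V$ be Gaussian with variance $n_2^2$, and let $\kappa$ be the integer nearest to $(V+Z)/\Delta$. Then $\E\kappa^2\le4(1+n_2^2)/\Delta^2=o(1)$, so the entropy $H(\kappa)$ is $o(1)$. The channel therefore supports every rate below
\begin{equation}\label{eq:modrate}
I\big(V;(V+Z)\bmod\Delta\big)\ge I(V;V+Z)-H(\kappa)\ge\ln n_2-o(1).
\end{equation}
After subtracting $V$, the fusion center holds $Y'=\Delta K+Z$. The pairs $(S,Y')$ are i.i.d.\ over time.

\emph{Estimating the source from $Y'$.} For a single sample, put
\[
x=a\sqrt{n_0}\,S,\qquad S_0=\frac1{n_0}\sum_{i\in\N_0}Q_i,\qquad S_1=\frac1{n_1a\sqrt{n_0}}\sum_{i\in\N_1}Q_i .
\]
Then $\E(S_0-S)^2\le2/n_0$, and
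\[
\E(S_1-S)^2\le v:=\frac{1+a^{-2}}{n_0n_1}.
\]
Let $\G$ be the event that all of the following hold:
\begin{enumerate}
\item $|Z|<\Delta/2$, and $|Z_i|\le a$ for every $i\in\N_1$;
\item $|S_0-S|\le a/\sqrt{n_0}$;
\item the distance from $x$ to $B\mathbb Z$ exceeds $a^2+1$.
\end{enumerate}
The first condition fails with probability $O(Ne^{-a^2/2})$. The second fails with probability at most $2/a^2$, by Chebyshev's inequality. The standard deviation of $x$ exceeds $B$, so the density of $x\bmod B$ is at most $2/B$, and the third condition fails with probability at most $4(a^2+1)/B$. Thus $\delta:=\Pr(\G^c)=O(a^{-2})$.

On $\G$, rounding $Y'/\Delta$ recovers $K$. The second sum in $K$ lies in $[0,M)$, so both sums are recovered, and $S_0$ is known. The number $a\sqrt{n_0}\,S_0$ and every $Q_i$ with $i\in\N_1$ lie within $a^2+1$ of $x$. Hence
\[
\lfloor Q_i/B\rfloor=\lfloor a\sqrt{n_0}\,S_0/B\rfloor\qquad\text{for all }i\in\N_1,
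\]
and the modulo operation can be undone. So some function of $Y'$ agrees with $S_1$ on $\G$.

\emph{Refining the estimate.} The codeword carries a description of $S$, for which $Y'$ serves as side information. Let $\tilde S=S+\sqrt D\,G$, with $G$ an independent standard Gaussian. By the Wyner--Ziv theorem for general sources \cite{Wyner78}, every rate above $I(S;\tilde S\mid Y')$ achieves distortions arbitrarily close to $D$.

To bound this rate, condition on the indicator of $\G$, which costs at most the binary entropy $H_2(\delta)$. Then apply the Gaussian maximum entropy bound, using $\E[(S_1-S)^2\mid\G]\le v/(1-\delta)$ and $\E[S^2\mid\G^c]\le1/\delta$. This gives
\begin{equation}\label{eq:wz}
I(S;\tilde S\mid Y')\le\frac12\ln\Big(1+\frac v{(1-\delta)D}\Big)+\frac\delta2\ln\Big(1+\frac1{\delta D}\Big)+H_2(\delta).
\end{equation}
Fix $\zeta>0$ and take $D=(1+\zeta)v/n_2^2$. Since $\ln(1/D)=O(a)$, the last two terms are $o(1)$. The right side is then $\ln n_2-\frac12\ln(1+\zeta)+o(1)$, which is below \eqref{eq:modrate} for large $N$. Clipping the reconstruction to a large interval changes the distortion arbitrarily little. It also makes the contribution of channel decoding errors vanish with their probability.

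\emph{Finite observation SNR.} Fix a code of this kind, whose codewords each satisfy the power limit. The common encoder of $\N_2$ is a measurable function of the source block with finitely many values. Let each sensor of $\N_2$ apply it to $U_i/\sqrt\gamma=S+Z_i/\sqrt\gamma$ instead. Because $S$ has a density and translation is continuous in $L^1$, the probability that any output changes tends to zero as $\gamma\to\infty$. The reconstruction is bounded, so the distortion converges as well. As $\zeta$ is arbitrary, a sufficiently large $\gamma=\gamma(N)$ gives
\begin{equation}\label{eq:joint}
1/D^*\ge(1-o(1))\,n_0n_1n_2^2 .
\end{equation}

\subsection{Separate and Uncoded Transmission}
Take any $\rho$ with $L=\min_TF_\rho(T)\ge0$, and put $r_j=\rho(\N_j)$. We use $1-e^{-\rho_i}\le\rho_i$ and three cuts, none of which involves $\gamma$.

The cut $T=\emptyset$ gives $r_0\le\ln(1+P(\N))=O(a)$. The cuts $T=\N_0$ and $T=\N_0\cup\N_1$ then give
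\begin{align}
L&\le\ln(1+r_0)+\ln(1+n_1\Delta^2B^2+n_2)-r_1\nonumber\\
&\le\ln(n_0n_2)+\ln N+C\ln a-r_1,\label{eq:cut1}\\
L&\le\ln(1+r_0+n_0r_1)+\ln(1+n_2),\label{eq:cut2}
\end{align}
where $C$ is an absolute constant. If $r_1\ge\ln N+C\ln a$, then \eqref{eq:cut1} gives $e^L\le n_0n_2$. Otherwise \eqref{eq:cut2} gives $e^L\le(1+o(1))\,n_0n_2\ln N$. By Lemma~\ref{lem:maxmin} and \eqref{eq:joint},
\[
\frac{\Ds}{D^*}\ge(1-o(1))\frac{n_1n_2}{\ln N}=(1-o(1))\frac{N^2}{4\ln N}.
\]

Uncoded transmission sends $X_i=\alpha_iU_i$. Its distortion satisfies
\[
\frac1D=1+\frac{\big(\sum_i\alpha_i\sqrt{g_i}\big)^2}{1+\sum_i\alpha_i^2}.
\]
The power limits imply $\sum_{i\in\N_2}|\alpha_i|\sqrt{g_i}\le n_2$. By Cauchy--Schwarz,
\[
1/D\le1+n_0+n_0n_1+n_2^2=(1+o(1))\,n_2^2 .
\]
Hence $D/D^*\ge(1-o(1))\,n_0n_1=(1-o(1))N^2/(2\ln N)$. Theorem~\ref{thm:lower} follows.

\subsection{Discussion}
The factor in the theorems is the product of two gains. The sensors of $\N_2$ gain $n_2\approx N/2$ by beamforming. The sensors of $\N_1$ gain $n_1\approx N/2$ by averaging, but their sum contains about $\frac12\ln N$ nats of noise per sample. Separate quantizers that spend the same amount on noise gain a factor $\ln N$, which leaves a net gain of $N/(2\ln N)$. Inequality \eqref{eq:harmonic} shows that no code averages more efficiently. The small group $\N_0$ supplies the side information that allows $\N_1$ to operate at low power, and this is what restricts separation in \eqref{eq:cut1}.

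With identical sensors the two gains cannot be combined. For $b=1$, $g_i=g$ and $P_i=P$, the result of \cite{Gastpar08} is
\[
\frac1{D^*}=1+\frac{N^2gP}{1+g+NP}\le1+N\min\{g,NP\}.
\]
Lemma~\ref{lem:maxmin} with $\rho_i=1/N$ gives $1/\Ds\ge(1+\min\{g,NP\})/(4e)$, since either $T$ or $T^c$ contains at least half of the sensors. The loss is therefore $O(N)$. This order is attained at $g=1$ and $P=1/N$, where $1/D^*=1+N/3$ and $1/\Ds\le2$.

\section{Conclusion}
We determined the worst-case loss of source-channel separation in the Gaussian sensor network with arbitrary noise levels and channel gains. It is asymptotic to $N^2/(4\ln N)$ at matched bandwidth, and to $c_bN^{1+b}/\ln N$ at every rational bandwidth ratio. The extremal networks show that the better of separate and uncoded transmission can be almost quadratically far from optimal. These results concern the worst case. Finding $D^*$ for each individual network, even within a factor independent of $N$, remains open.

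\appendices
\section{Bandwidth Mismatch and the Fisher Information Bound}

\subsection{Proof of Remark~\ref{rem:lower}}
Let $b=m_0/\ell_0$ with positive integers $m_0$ and $\ell_0$, on which all implied constants may depend. Take $n_1=\lfloor N/(1+b)\rfloor$, and define $a,n_0,n_2,B,M,\Delta$ as in Section~\ref{sec:lat}. Put $t=M^{m_0-1}$. The sensors of $\N_1$ now have observation SNR $g=n_0t^2$. The groups $\N_0$ and $\N_2$ keep their SNRs, and $\N_2$ keeps its power limit. The code works on frames of $\ell_0$ samples and $m_0$ channel uses.

Number the sensors of $\N_1$ from $0$ to $n_1-1$. For sample $k$ of a frame, sensor $i$ computes $Q_{ik}=\lfloor aU_{ik}+\Theta_{ik}\rfloor$. Let $d_{ik1}=Q_{ik}\bmod B$, and let $d_{ik2},\dots,d_{ikm_0}$ be the base-$M$ digits of $\lfloor Q_{ik}/B\rfloor\bmod t$. Put
\[
C_{ij}=\sum_{k=1}^{\ell_0}M^{k-1}d_{ikj}.
\]
The sensor sends $\Delta C_{i1}$ in channel use $1$, and $\Delta\lfloor(C_{ij}+i)/n_1\rfloor$ in each use $j\ge2$. These amplitudes are at most $\Delta M^{\ell_0}/n_1$, whose square we take as the power limit $P'$ of the group.

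A sensor of $\N_0$ clips $\lfloor U_{ik}+\Theta_{ik}\rfloor$ to $[-a,a]$ and adds $a$, obtaining $d'_{ik}$. In use $1$ it sends
\[
\Delta M^{\ell_0}\sum_{k=1}^{\ell_0}(2an_0+1)^{k-1}d'_{ik},
\]
and in the other uses it is silent. A power limit polynomial in $N$ suffices.

All these signals are multiples of $\Delta$, so \eqref{eq:modrate} applies to every channel use. No carries occur when the signals of use $1$ are added. The resulting integer therefore determines $\sum_{i\in\N_0}d'_{ik}$ and $\sum_{i\in\N_1}d_{ik1}$ for every $k$. If all sensors of $\N_1$ have the same value $C_{ij}=C_j$, then the integer in use $j\ge2$ is $\sum_i\lfloor(C_j+i)/n_1\rfloor=C_j$, by Hermite's identity.

For each sample put $x=a\sqrt g\,S$. Let $\G$ be the event that, throughout the frame, conditions 1)--3) of Section~\ref{sec:lat} hold with this $x$, no clipping occurs, and the distance from $x$ to $Bt\mathbb Z$ exceeds $a^2t$. The standard deviation of $x$ exceeds $Bt$, so the earlier estimates again give $\Pr(\G^c)=O(a^{-2})$.

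On $\G$, all sensors of $\N_1$ have $\lfloor Q_{ik}/B\rfloor=\lfloor x/B\rfloor$. The uses $j\ge2$ reveal this integer modulo $t$. Moreover, $|a\sqrt g\,S_0-x|\le a^2t$, so $S_0$ reveals $\lfloor x/(Bt)\rfloor$. Thus $\sum_{i\in\N_1}Q_{ik}$ is known on $\G$. This sum, divided by $n_1a\sqrt g$, estimates sample $k$ with mean-squared error at most $v=(1+a^{-2})/(n_1g)$.

Apply the Wyner--Ziv theorem to frames. By subadditivity of differential entropy, the rate per frame is at most $\ell_0$ times the right side of \eqref{eq:wz}. The channel supports $m_0(\ln n_2-o(1))$ nats per frame. Taking $D=(1+\zeta)v/n_2^{2b}$ and concluding as before, we obtain
\[
1/D^*\ge(1-o(1))\,n_1g\,n_2^{2b}.
\]

For separation, the cut $T=\emptyset$ again gives $r_0=O(a)$. We have
\[
\ln(n_1P')=(1+2\ell_0)\ln N+O(\ln a),\qquad \ln g=(2m_0-1)\ln N+O(\ln a).
\]
Since $b\ell_0=m_0$, the other two cuts become
\begin{align*}
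L&\le\ln(gn_2^b)+\ln N+O(\ln a)-r_1,\\
L&\le\ln(1+r_0+gr_1)+b\ln(1+n_2).
\end{align*}
The same two cases for $r_1$ give $1/\Ds\le(1+o(1))\,gn_2^b\ln N$. Hence
\[
\frac{\Ds}{D^*}\ge(1-o(1))\frac{n_1n_2^b}{\ln N}=(1-o(1))\frac{c_bN^{1+b}}{\ln N}.
\]

\subsection{Proof of Lemma~\ref{lem:fisher}}
Stam's inequality \cite{Stam59,DCT91} states that a smooth positive density $p$ on $\mathbb R^\ell$, with finite variance and finite Fisher information $\mathcal I=\int p\,\|\nabla\ln p\|^2$, has entropy at least $\frac\ell2\ln(2\pi e\ell/\mathcal I)$.

Let $\varphi$ be the standard Gaussian density on $\mathbb R^\ell$. Let $k(y\mid u)$ be the conditional density of $W$ given $(U_i)_{i\in T}=u$, which is positive and bounded. The density of $W$ given $S=s$ is
\[
p(y\mid s)=\int k(y\mid u)\prod_{i\in T}\varphi(u_i-\sqrt{g_i}\,s)\,du .
\]
It is smooth in $s$, and differentiation under the integral gives $\nabla_s\ln p(W\mid S)=\Lambda$. The posterior density of $S$ given $W$ therefore has score $\Lambda-S$. Since $\E[\Lambda\mid S]=0$, its average Fisher information is $\E\|\Lambda-S\|^2=\ell(1+J)$. Applying Stam's inequality to each posterior, followed by Jensen's inequality, yields
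\[
h(S\mid W)\ge\frac\ell2\ln\frac{2\pi e}{1+J}.
\]
Subtracting this from $h(S)=\frac\ell2\ln(2\pi e)$ proves the lemma.

\end{document}
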